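\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OA}{\mathbf{OA}}
\newcommand{\OB}{\mathbf{OB}}
\newcommand{\hR}{\widehat{\overline{R}}}
\newcommand{\hS}{\widehat{\overline{S}}}

\begin{document}

\title{A direct proof of purity for crystalline local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-adic local system on the generic fiber of a small smooth affine formal scheme is crystalline as soon as it is crystalline at the generic point of the special fiber. We prove this theorem by working directly with period rings. Beyond their basic properties, the proof uses only almost purity and Tate's estimate for the cyclotomic tower.
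\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Among the $p$-adic Galois representations of $K$, Fontaine's crystalline representations (\cite{Fon}) play the part that unramified representations play in the $\ell$-adic theory. Faltings and Brinon extended the notion to local systems (\cite{Fal}, \cite{Bri}). By the Zariski--Nagata theorem, unramifiedness over a smooth base can be tested at the generic points of the special fiber. This note concerns the crystalline counterpart of that fact.

Let $R$ be the $p$-adic completion of an \'etale $\cO_K[T_1^{\pm1},\ldots,T_d^{\pm1}]$-algebra, with connected special fiber, and put $\cG_R=\pi_1^{\text{\'et}}(\mathrm{Spec}\,R[p^{-1}])$. For a uniformizer $\pi$ of $K$, the completion of $R_{(\pi)}$ is a discrete valuation ring $\cO_L$ with fraction field $L$. A choice of geometric point gives a map from $\cG_{\cO_L}=\mathrm{Gal}(\overline L/L)$ to $\cG_R$. We give a new proof of the following result, with no restriction on $p$, on the ramification of $K$, or on the Hodge--Tate weights.

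\begin{thm}[{\cite[Thm.~1.2]{Moo}}] \label{thm:main}
A finite dimensional continuous $\Q_p$-representation $V$ of $\cG_R$ is crystalline if and only if $V|_{\cG_{\cO_L}}$ is crystalline.
\end{thm}

\noindent Restriction preserves crystallinity, by base change of the comparison isomorphism, so only the converse needs proof.

\begin{rem}
Tsuji proved the theorem for de Rham $V$ (\cite[Thm.~5.4.8]{Ts2}). Moon removed that hypothesis using the prismatic classification of crystalline lattices (\cite{DLMS1}). Abhinandan gave a proof for unramified $K$ through relative Wach modules (\cite[Thm.~4.5]{Abh}). There are prismatic generalizations to semistable and to regular bases (\cite{DLMS2}, \cite{Guo}), which we do not treat. Closest to the present note is \cite[Rem.~1.3]{Moo}. It suggests proving purity for de Rham representations by adapting \cite{LZ}, or \cite{Ts1} together with \cite{AB}, and then quoting Tsuji's theorem.
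\end{rem}

We also treat de Rham periods first, but we use none of these results. In particular, the proof needs no integral $p$-adic Hodge theory, no Riemann--Hilbert functor, and no decompletion theorem over $\B_{\dR}^+$ such as those of \cite{AB} and \cite{DMY}. It has three steps.
\begin{enumerate}
\item The de Rham periods over $L$ are cut out by the Fitting projectors of $d+1$ Galois automorphisms. These projectors also exist over $R$. Since they are functorial, the periods defined over $R$ span those over $L$ (Proposition~\ref{prop:dR}).
\item A de Rham period has an expansion with digits in $\overline R/\pi$. Whether it lies in $K\otimes\OA_{\max}$ depends only on which digits vanish, and this can be tested over $L$. Applying Frobenius then gives crystalline periods over $R$ (Proposition~\ref{prop:cris}).
\item These periods degenerate nowhere, because $\Q_p$-analytic functions whose derivatives all vanish at a point are zero.
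\end{enumerate}

Several devices are borrowed. The change of generators in Lemma~\ref{lem:split} is Sen's (\cite{Sen}), and generalized eigenspaces of the toric automorphisms appear in \cite{LZ}. The ring $\mathbf A_{\max}$ is Colmez's (\cite{Col}). Testing at all primes of $\overline R$ above $p$ is Brinon's method (\cite[\S3.3]{Bri}), and the earlier proofs also rely on intersections of rings over $R$ and over $L$. Step (3) is the usual reason that a coherent module with connection is locally free. Steps (2) and (3) reprove the needed case of Tsuji's theorem. We know \cite{Ts2} only through the papers above, and these two steps may overlap with its proof.

\medskip
\noindent\textbf{Notation.} Replacing $K$ by its largest unramified extension inside $R[p^{-1}]$ changes neither $R$ nor its period rings, so we assume that $R/\pi$ is geometrically integral over $k$. Let $E$ be the minimal polynomial of $\pi$ over $W(k)$, and $e$ its degree. Write $R=R_0\otimes_{W(k)}\cO_K$, where $R_0$ is the $p$-adically completed \'etale $W(k)[T_1^{\pm1},\ldots,T_d^{\pm1}]$-algebra lifting $R/\pi$. Likewise $\cO_L=\cO_{L_0}\otimes_{W(k)}\cO_K$, where $\cO_{L_0}$ is the completion of $(R_0)_{(p)}$.

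Let $\overline R$ be the normalization of $R$ in the universal cover of $R[p^{-1}]$, and $C$ the completion of $\overline L$. The geometric point gives an embedding $\sigma\colon\overline R\to\cO_C$. Fix compatible systems $\varepsilon$, $\pi^\flat$, $T_i^\flat$ of $p$-power roots of $1$, $\pi$, $T_i$ in $\overline R$, with $\varepsilon$ primitive. The cyclotomic character is $\chi$, and $(j)$ denotes the twist by $\chi^j$. Representations are finite dimensional and continuous over $\Q_p$. Matrices carry the maximum norm.

\section{Period rings \& the toric tower} \label{sec:prelim}

This section states the results we quote and draws some elementary consequences. Throughout, $(S,S_0,\hS)$ is either $(R,R_0,\overline R^\wedge_p)$ or $(\cO_L,\cO_{L_0},\cO_C)$. In subscripts we usually shorten $\cO_L$ to $L$.

Let $A$ be $\hR$, or $\cO_C$, or a product of copies of $\cO_C$. The map $\theta$ from $\Ainf(A)=W(A^\flat)$ to $A$ is surjective, and its kernel is generated by the non-zero-divisor $\xi=E([\pi^\flat])$. The $\xi$-adic completion $\B_{\dR}^+(A)$ of $\Ainf(A)[p^{-1}]$ is a $K$-algebra in which $t=\log[\varepsilon]$ generates $(\xi)$. With variables $u_1,\ldots,u_d$, set
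\begin{align*}
\OB_{\dR}^+(A)&=\B_{\dR}^+(A)[\![u_1,\ldots,u_d]\!],\\
\OA_{\cris}(A)&=\Ainf(A)[\xi^n/n!,\ u_i^n/n! : n\ge1,\ 1\le i\le d]^\wedge_p,\\
\OA_{\max}(A)&=\Ainf(A)[\xi/p,\ u_1/p,\ldots,u_d/p]^\wedge_p,
\end{align*}
and $\OB_{\dR}=\OB_{\dR}^+[t^{-1}]$, $\OB_{\cris}=\OA_{\cris}[p^{-1},t^{-1}]$. These rings are functorial in $A$, with $u_i\mapsto u_i$. We identify $T_i$ with $[T_i^\flat]+u_i$. For $A=\hS$, the group $\cG_S$ acts fixing the $T_i$, and $\OB_{\dR}$ and $\OB_{\cris}$ are Brinon's period rings (\cite[Prop.~5.2.2, 6.1.5]{Bri}). By \cite[Prop.~5.2.12, 6.2.9]{Bri},
\begin{equation} \label{eq:inv}
\OB_{\dR}(\hS)^{\cG_S}=S[p^{-1}],\qquad \OB_{\cris}(\hS)^{\cG_S}=S_0[p^{-1}].
\end{equation}
The derivations $\partial_i=T_i\,\partial/\partial u_i$ commute with $\cG_S$ and restrict to $T_i\,\partial/\partial T_i$ on the invariants.

\begin{defn}
For a representation $V$ of $\cG_S$, put $D_{\cris,S}(V)=(\OB_{\cris}(\hS)\otimes V)^{\cG_S}$. We call $V$ \emph{crystalline} if
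\[
\alpha\colon\OB_{\cris}(\hS)\otimes_{S_0[p^{-1}]}D_{\cris,S}(V)\to\OB_{\cris}(\hS)\otimes V
\]
is bijective. Using $\OB_{\dR}$ and $S[p^{-1}]$ instead defines $D_{\dR,S}(V)$ and \emph{de Rham} representations.
\end{defn}

Let $J=(\xi,u_1,\ldots,u_d)\subset\OB_{\dR}^+$. The ring $\Ainf[\xi/p,u_i/p]$ has bounded image in each Banach algebra $\OB_{\dR}^+/J^n$, and $p^n/n!\in\Z_p$. So we have maps $\OA_{\cris}\to\OA_{\max}\to\OB_{\dR}^+$. The Frobenius of $\OA_{\cris}$ extends that of $\Ainf$ by $\varphi(T_i)=T_i^p$. Modulo $p\,\OA_{\cris}$ we have $\varphi(\xi)\equiv\xi^p\equiv0$ and $\varphi(u_i)\equiv u_i^p\equiv0$. Hence it factors through a Galois equivariant map
\begin{equation} \label{eq:frob}
\varphi\colon\OA_{\max}\to\OA_{\cris}.
\end{equation}

\medskip
\noindent\textbf{Assumption.} For the rest of this section, $K$ contains $\mu_{2p}$.
\medskip

Put $K_n=K(\mu_{p^n})$ and $S_n=(S\otimes_{\cO_K}\cO_{K_n})[T_1^{1/p^n},\ldots,T_d^{1/p^n}]$. Since $R/\pi$ is geometrically integral with $p$-basis $T_1,\ldots,T_d$, the reduction of $S_n$ modulo a uniformizer of $K_n$ is a domain for $S=R$, and is the fraction field of that domain for $S=\cO_L$. So the two towers have the same Galois group
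\[
\Gamma=\cG_S/H_S=\Z_p(1)^d\rtimes\mathrm{Gal}(K_\infty/K),
\]
and the perfectoid rings $\Lambda_S=(\bigcup_nS_n)^\wedge_p[p^{-1}]$ are closed subrings $\Lambda_R\subset\Lambda_L$ of $C$. For the same reason, $\Lambda_S$ has the orthonormal $\widehat K_\infty$-basis $\{\omega T^\beta\}$, where $\omega$ runs over lifts to $S$ of a $k$-basis of $S/\pi$, and $\beta$ runs over $(\Z[p^{-1}]\cap[0,1))^d$. The ring $\Lambda_L$ is a field in which $L\cdot\Lambda_R$ is dense, and $\Lambda_L^\Gamma=L$.

For $1\le i\le d$, let $\gamma_i\in\Gamma$ multiply $T_i^\flat$ by $\varepsilon$ and fix $K_\infty$ and the other $T_l^\flat$. Let $\gamma_0$ fix all $T_l^\flat$ and topologically generate $\mathrm{Gal}(K_\infty/K)$. This last group is an open subgroup of $1+2p\Z_p$, so we may take $\chi(\gamma_0)$ to be a positive integer.

The first input is almost purity, in its usual form of descent for vector bundles on the pro-\'etale site of an affinoid perfectoid space.

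\begin{thm}[{\cite[Thm.~9.2.15]{KL}, \cite[Lem.~4.10]{Sch}}] \label{thm:ap}
We have $\hS[p^{-1}]^{H_S}=\Lambda_S$. For every representation $V$ of $\cG_S$, the $\Lambda_S$-module $N_S=(\hS[p^{-1}]\otimes V)^{H_S}$ is finite projective, and
\[
\hS[p^{-1}]\otimes_{\Lambda_S}N_S=\hS[p^{-1}]\otimes V,\qquad H^1_{\mathrm{cont}}(H_S,\hS[p^{-1}]\otimes V)=0.
\]
\end{thm}

Let $V$ be a representation of $\cG_R$. The theorem gives $N_R\subset N_L=\Lambda_L\otimes_{\Lambda_R}N_R$. Put
\[
M_S=(\B_{\dR}^+(\hS)\otimes V)^{H_S}.
\]
This module is $t$-adically complete, and the vanishing of $H^1$ lets us lift invariants modulo successive powers of $t$. Therefore, for $j\ge0$,
\begin{equation} \label{eq:gr}
t^jM_S/t^{j+1}M_S=N_S(j),\qquad M_R\subset M_L,\qquad M_R\cap t^jM_L=t^jM_R,
\end{equation}
where the last two assertions follow from the first and from $N_R\subset N_L$.

The second input is Tate's estimate (\cite[\S3.1]{Tat}). It is statement (1) below for $i=0$, with $\widehat K_\infty$ in place of $\Lambda_S$.

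\begin{lem} \label{lem:tate}
There is a constant $c\ge1$ such that the following hold for $\gamma=\gamma_i^{p^n}$, where $0\le i\le d$ and $n$ is sufficiently large.
\begin{enumerate}
\item $\Lambda_S=\Lambda_S^\gamma\oplus X_S$, where $X_S$ is a closed subspace on which $\gamma-1$ is bijective with inverse of norm at most $c$.
\item The projection $\tau\colon\Lambda_S\to\Lambda_S^\gamma$ is $\Lambda_S^\gamma$-linear of norm at most $c$.
\item Let $j\in\Z$ and $Q\in\mathrm M_s(\Lambda_S^\gamma)$ with $|Q-1|<c^{-1}$. Then the map $a\mapsto\chi(\gamma)^j\gamma(a)Q-a$ on rows and the map $a\mapsto\chi(\gamma)^j\gamma(a)-Qa$ on columns are bijections of $X_S^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the basis $\{\omega T^\beta\}$. If $i=0$, then $\gamma$ acts only on the coefficients, and (1) is Tate's estimate. If $i\ge1$, then $\gamma$ acts diagonally by $p$-power roots of unity $\zeta$, and $|\zeta-1|\ge|p|$ when $\zeta\ne1$. For (2), note that $X_S=(\gamma-1)\Lambda_S$ and $a-\tau(a)=(\gamma-1)^{-1}(\gamma a-a)$. The maps in (3) differ from $\gamma-1$ by operators of norm less than $c^{-1}$ once $|\chi(\gamma)-1|<c^{-1}$.
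\end{proof}

\begin{defn}
A $\Q_p$-vector space $F$ with an automorphism $\gamma$ is \emph{$\gamma$-split} if $F=F_0\oplus F_1$ for stable subspaces such that $\gamma-1$ is nilpotent on $F_0$ and bijective on $F_1$. The projection onto $F_0$ is the \emph{Fitting projector}.
\end{defn}

In this case $F_0$ and $F_1$ are the kernel and the image of $(\gamma-1)^m$ for large $m$. So the Fitting projector commutes with every equivariant map between $\gamma$-split spaces. By Fitting's lemma, $F$ is $\gamma$-split if and only if the kernels and the images of the powers of $\gamma-1$ stabilize. This holds, for example, if a nonzero polynomial in $\gamma$ kills $F$. Another equivalent condition is that $F\to F[(\gamma-1)^{-1}]$ be surjective with kernel killed by a power of $\gamma-1$. By the snake lemma, an extension of $\gamma$-split spaces is therefore $\gamma$-split.

\begin{lem} \label{lem:rank-one}
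For every $j\in\Z$ and $0\le i\le d$, the space $\Lambda_L(j)$ is $\gamma_i$-split. The subspace killed by a power of every $\gamma_i-1$ is $L$ if $j=0$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Take $\gamma=\gamma_i^{p^n}$ as in Lemma~\ref{lem:tate}. By part (3), $\gamma-1$ is bijective on $X_L(j)$, hence so is its factor $\gamma_i-1$. On $\Lambda_L^\gamma(j)$, the operator $\gamma_i$ satisfies the separable equation $\gamma_i^{p^n}=\chi(\gamma)^j$. So $\Lambda_L(j)$ is $\gamma_i$-split, and its nilpotent part consists of the $\gamma_i$-invariants. These vanish if $i=0$ and $j\ne0$. For $j=0$ we use $\Lambda_L^\Gamma=L$.
\end{proof}

\section{Purity of crystalline local systems}

Fix a representation $V$ of $\cG_R$ of dimension $r$. We begin by producing de Rham periods over $R$.

\begin{prop} \label{prop:dR}
Suppose that $V|_{\cG_{\cO_L}}$ is de Rham and that $D\coloneqq D_{\dR,L}(V)$ lies in $\OB_{\dR}^+(\cO_C)\otimes V$. Then the image of $(\OB_{\dR}^+(\hR)\otimes V)^{\cG_R}$ spans $D$ over $L$.
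\end{prop}

Replacing $K$ by $K'=K(\mu_{2p})$ and $R$ by $R\otimes_{\cO_K}\cO_{K'}$ leaves the rings $\OB_{\dR}^+$ unchanged. By Galois descent, it tensors both spaces of invariants with $K'$. So, until the proposition is proved, we may assume $\mu_{2p}\subset K$.

We first describe $M_L$ in terms of $D$. Use $v_i=\log(T_i/[T_i^\flat])$ as variables in place of the $u_i$, so that $\partial_i=\partial/\partial v_i$. They are fixed by $H_S$ and by $\gamma_0$, while $\gamma_i(v_l)=v_l-\delta_{il}t$ for $i\ge1$. Thus $(\OB_{\dR}^+(\hS)\otimes V)^{H_S}=M_S[\![v_1,\ldots,v_d]\!]$. For $x\in D$, let $\iota(x)\in M_L$ be the constant term of $x$. Then
\begin{equation} \label{eq:taylor}
x=\sum_{\nu\in\mathbf N^d}\iota(\partial^\nu x)\frac{v^\nu}{\nu!},
\end{equation}
and each $\partial^\nu x$ lies in $D$. We have
\begin{equation} \label{eq:action}
\gamma_0\,\iota(x)=\iota(x),\qquad \gamma_i\,\iota(x)=\sum_{m\ge0}\frac{t^m}{m!}\,\iota(\partial_i^mx)\quad(i\ge1).
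\end{equation}
The second formula comes from evaluating $\gamma_ix=x$ at $v_l=\delta_{il}t$.

Let $B=\B_{\dR}^+(\cO_C)^{H_L}$, so that $B/t=\Lambda_L$. Let $M'\subset M_L$ be the $B$-span of $\iota(D)$. Setting $v=0$ in the comparison isomorphism shows that $\iota$ carries an $L$-basis of $D$ to a basis of $\B_{\dR}^+(\cO_C)[t^{-1}]\otimes V$. Hence $M'$ is free on this basis, and $t^hM_L\subset M'$ for some $h\ge0$. By \eqref{eq:action}, the $\gamma_i$ preserve $M'$, and
\begin{equation} \label{eq:grM'}
t^jM'/t^{j+1}M'=\Lambda_L(j)\otimes_LD\qquad(j\in\Z),
\end{equation}
with trivial action on $D$. Now $N_L=M_L/tM_L$ is a subquotient of $t^{-h}M'/tM'$. By the Jordan--H\"older theorem, it has a flag of $\Lambda_L$-subspaces, stable under the $\gamma_i$,
\begin{equation} \label{eq:flag}
0=W_0\subset W_1\subset\cdots\subset W_r=N_L,\qquad W_l/W_{l-1}\cong\Lambda_L(j_l),\quad j_l\in\Z.
\end{equation}

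\begin{lem} \label{lem:split}
For every $j\in\Z$ and $0\le i\le d$, both $N_L(j)$ and $N_R(j)$ are $\gamma_i$-split.
\end{lem}

\begin{proof}
For $N_L(j)$ this follows from \eqref{eq:flag} and Lemma~\ref{lem:rank-one}. So the kernels of the powers of $\gamma_i-1$ stabilize on the subspace $N_R(j)$, and it remains to treat the images.

Let $x$ be a column of $s$ generators of $N_R$. The surjection of Banach spaces $\Lambda_R^s\to N_R$ is open, and $\Gamma$ acts continuously. So for $\gamma=\gamma_i^{p^n}$ with $n$ large, we can write $\gamma x=(1+U)x$ with $U\in\mathrm M_s(\Lambda_R)$ and $|U|<c^{-2}$. On the set of $Z\in1+\mathrm M_s(X_R)$ with $|Z|\le1$, consider the map
\[
Z\longmapsto1+(\gamma-1)^{-1}\bigl(UZ-\gamma(Z)\,\tau(UZ)\bigr).
\]
The bracket is killed by $\tau$ because $\tau(\gamma Z)=1$, so the map is defined. It is a contraction with ratio at most $c^2|U|<1$. Its fixed point $Z$ satisfies $|Z-1|<1$ and $(1+U)Z=\gamma(Z)Q$, where $Q=1+\tau(UZ)$. So the entries of $y=Z^{-1}x$ generate $N_R$, and
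\[
\gamma y=Qy,\qquad Q\in\mathrm M_s(\Lambda_R^\gamma),\qquad|Q-1|<c^{-1}.
\]

We claim that $q(\gamma)=\prod_{l=1}^r(\gamma-\chi(\gamma)^{j_l})$ kills $y$. Let $w\in W_l^s$ satisfy $\gamma w=Qw$. Its class $\overline w\in\Lambda_L^s$ modulo $W_{l-1}^s$ satisfies $\chi(\gamma)^{j_l}\gamma(\overline w)=Q\overline w$. By Lemma~\ref{lem:tate}(3), the $X_L$-component of $\overline w$ is zero, so $\gamma(\overline w)=\overline w$. Thus $w'=(\gamma-\chi(\gamma)^{j_l})w$ lies in $W_{l-1}^s$, and $\gamma w'=Qw'$ since $\gamma$ fixes $Q$. The claim follows by descending induction on $l$.

Write $N_R(j)=N'+N''$, where $N'=\sum_m\Lambda_R^\gamma\,y_m$ and $N''=\sum_mX_R\,y_m$. By the claim, a nonzero polynomial in $\gamma_i$ over $\Q_p$ kills $N'$. By Lemma~\ref{lem:tate}(3), $\gamma-1$ maps $N''$ onto itself. So $N''$ lies in $F=\bigcap_m(\gamma_i-1)^mN_R(j)$, and a nonzero polynomial in $\gamma_i$ kills $N_R(j)/F$. The images of the powers of $\gamma_i-1$ therefore stabilize modulo $F$. As they all contain $F$, they stabilize.
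\end{proof}

\begin{lem} \label{lem:projector}
There is a $\Q_p$-linear projector $P$ of $M_L$ onto $\iota(D)$ which, for every $j\ge0$, preserves $t^jM_L$ and $t^jM_R$ and induces a continuous $L$-linear map on $N_L(j)$.
\end{lem}

\begin{proof}
By \eqref{eq:gr} and Lemma~\ref{lem:split}, every $t^jM_S/t^mM_S$ is $\gamma_i$-split. By functoriality, the Fitting projectors give in the limit a projector $P_i$ of $M_L$. It preserves each $t^jM_S$ and induces the Fitting projector of $N_L(j)$. The latter is $L$-linear because $\gamma_i$ is. It is continuous by the open mapping theorem, applied for large $m$ to
\[
\ker(\gamma_i-1)^m\oplus N_L(j)\twoheadrightarrow N_L(j),\qquad(a,b)\mapsto a+(\gamma_i-1)^mb.
\]

The projectors $P_1,\ldots,P_d$ commute, since $\gamma_1,\ldots,\gamma_d$ do. For $i\ge1$ we have
\[
\gamma_0(\gamma_i-1)\gamma_0^{-1}=(\gamma_i-1)\bigl(1+\gamma_i+\cdots+\gamma_i^{\chi(\gamma_0)-1}\bigr).
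\]
The last factor is a unit of $\Z_p[\![\gamma_i-1]\!]$. So it is bijective on each Banach space $N_L(j)$, and hence on $M_L/t^mM_L$. On this quotient, $\gamma_0$ thus preserves the kernel and the image of every power of $\gamma_i-1$. Therefore $P_i$ commutes with $\gamma_0$, and so with $P_0$.

It follows that $P=P_0P_1\cdots P_d$ is a projector. Its image consists of those $w\in M_L$ such that, for every $i$, $(\gamma_i-1)^mw$ tends $t$-adically to $0$ as $m\to\infty$. By \eqref{eq:action}, the image contains $\iota(D)$. Conversely, let $w\ne0$ be in the image, and choose $j\in\Z$ with $w\in t^jM'\smallsetminus t^{j+1}M'$. The class of $w$ in \eqref{eq:grM'} is killed by a power of every $\gamma_i-1$. By Lemma~\ref{lem:rank-one}, $j=0$ and this class is some $x\in D$. Then $w-\iota(x)$ lies both in the image of $P$ and in $tM'$, so it is zero by what was just shown.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dR}]
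Put $D'=\iota^{-1}(M_R)$. We first show that $D'$ spans $D$. The $L$-subspaces $D^j=\iota^{-1}(t^jM_L)$ satisfy $D^0=D$ and $D^{h+1}=0$. By Lemma~\ref{lem:projector},
\[
\iota(D^j)=P(t^jM_L),\qquad\iota(D^j\cap D')=P(t^jM_R).
\]
So $\iota$ induces an $L$-linear isomorphism $D^j/D^{j+1}\cong PN_L(j)$, under which $D^j\cap D'$ maps onto $PN_R(j)$. Since $L\cdot N_R$ is dense in $N_L$, the $L$-span of $PN_R(j)$ is dense in the finite dimensional space $PN_L(j)$, hence equal to it. Thus $D'$ spans $D$.

Now let $x\in D'$ and $i\ge1$. By \eqref{eq:action}, we have the $t$-adically convergent identity
\[
t\,\iota(\partial_ix)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}(\gamma_i-1)^m\iota(x).
\]
By \eqref{eq:gr}, the right side lies in $tM_R$. So $D'$ is stable under the $\partial_i$, and \eqref{eq:taylor} gives $x\in M_R[\![v]\!]$. The inclusion $M_R[\![v]\!]\subset M_L[\![v]\!]$ is $\Gamma$-equivariant, so $x$ is fixed by $\cG_R$.
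\end{proof}

From now on $K$ is arbitrary again. To pass from de Rham periods to crystalline periods, we use the ring $\B_K(A)=K\otimes_{W(k)}\OA_{\max}(A)$.

\begin{lem} \label{lem:digits}
Let $A$ and $A'$ be rings as in \S\ref{sec:prelim}.
\begin{enumerate}
\item The map $\B_K(A)\to\OB_{\dR}^+(A)$ is injective.
\item Let $f\colon A\to A'$ be an $\cO_K$-algebra map which preserves $\pi^\flat$ and is injective modulo $\pi$. If $b\in\OB_{\dR}^+(A)$ and $f(b)\in\B_K(A')$, then $b\in\B_K(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathbf A_K=\cO_K\otimes_{W(k)}\Ainf(A)$, $z_0=[\pi^\flat]/\pi-1$, and $z_i=u_i/p$ for $i\ge1$. Then $\mathbf A_K/([\pi^\flat]-\pi)=\Ainf(A)/(\xi)=A$. Choose a set $\Sigma\subset\mathbf A_K$ of representatives of $A/\pi$, with $0\in\Sigma$.

Since $E'(\pi)\ne0$, the element $z_0$ generates $(\xi)$ in $\B_{\dR}^+(A)$. So the $J$-adic graded ring of $\OB_{\dR}^+(A)$ is the polynomial ring $A[p^{-1}][z_0,\ldots,z_d]$. Also, every element of $A[p^{-1}]$ has a unique $\pi$-adic expansion with digits in the image of $\Sigma$. By induction on the degree, every $b\in\OB_{\dR}^+(A)$ has a unique expansion
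\begin{equation} \label{eq:digits}
b=\sum_{\nu\in\mathbf N^{d+1}}\Bigl(\sum_{n\gg-\infty}s_{n,\nu}\,\pi^n\Bigr)z^\nu,\qquad s_{n,\nu}\in\Sigma.
\end{equation}

Next put $w=z_0+1$. Since $\xi\equiv[\pi^\flat]^e$ modulo $p$, and $pw^m\in\mathbf A_K$ for $0\le m<e$, we have
\[
\mathbf A_K[\xi/p]=\mathbf A_K[w^e]\subset\mathbf A_K[z_0]\subset p^{-1}\mathbf A_K[w^e].
\]
Hence $\B_K(A)=\mathbf A_K[z_0,\ldots,z_d]^\wedge_p[p^{-1}]$. As $[\pi^\flat]-\pi=\pi z_0$, every element of $\mathbf A_K[z_0,\ldots,z_d]$ is congruent modulo $\pi$ to a polynomial in the $z_i$ with coefficients in $\Sigma$. So the elements of $\B_K(A)$ are exactly the sums $\sum_{n\gg-\infty}\pi^nq_n(z)$, where each $q_n$ is such a polynomial.

The image of this sum in $\OB_{\dR}^+(A)$ has the coefficients of the $q_n$ as its digits, as one sees modulo each power of $J$. Uniqueness in \eqref{eq:digits} now proves (1). It also shows that $b\in\B_K(A)$ if and only if
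\begin{equation} \label{eq:support}
\{(n,\nu): n\le m,\ s_{n,\nu}\ne0\}\ \text{ is finite for every } m\in\Z.
\end{equation}

In (2), distinct elements of $\Sigma$ have distinct images in $A'/\pi$. So $f(\Sigma)$ extends to a set of representatives of $A'/\pi$. With this choice the digits of $f(b)$ are the $f(s_{n,\nu})$, and $f(s_{n,\nu})=0$ only if $s_{n,\nu}=0$. Thus \eqref{eq:support} is the same condition for $b$ and for $f(b)$.
\end{proof}

\begin{prop} \label{prop:cris}
If $V|_{\cG_{\cO_L}}$ is crystalline, then $D_{\cris,R}(V)$ contains $r$ elements whose images form a basis of $\OB_{\cris}(\cO_C)\otimes V$.
\end{prop}

\begin{proof}
After a Tate twist, $D_0=D_{\cris,L}(V)$ lies in $\OA_{\cris}(\cO_C)[p^{-1}]\otimes V$. By base change and \eqref{eq:inv}, $V|_{\cG_{\cO_L}}$ is de Rham with $D=L\otimes_{L_0}D_0=\bigoplus_{m<e}\pi^mD_0$. So Proposition~\ref{prop:dR} applies.

Let $G\subset\cG_R$ be the stabilizer of $\pi^\flat,T_1^\flat,\ldots,T_d^\flat$, and consider
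\[
f\colon\hR\to A'=\prod_{g\in G}\cO_C,\qquad a\mapsto(\sigma(ga))_g.
\]
We check that $f$ is injective modulo $\pi$. The $\pi$-adic valuation of $\mathrm{Frac}\,R$ extends uniquely to the field obtained by adjoining $\pi^{1/p^n}$ and the $T_i^{1/p^n}$, since the ramification index $p^n$ and the residue degree $p^{nd}$ account for the whole degree. So $G$ permutes its extensions to $\mathrm{Frac}\,\overline R$ transitively. If $a\in\overline R$ and $\pi$ divides $f(a)$, it follows that $a/\pi$ is integral over $R_{(\pi)}$. It is also integral over $R[p^{-1}]$. Its minimal polynomial thus has coefficients in $R_{(\pi)}\cap R[p^{-1}]=R$, and $a\in\pi\overline R$.

Let $x\in(\OB_{\dR}^+(\hR)\otimes V)^{\cG_R}$, and let $b$ be its column of coordinates in a basis of a $\cG_R$-stable lattice of $V$. Then $g(b)=\rho_gb$ with $\rho_g\in\mathrm{GL}_r(\Z_p)$. The family $\rho=(\rho_g)_{g\in G}$ is a matrix over $\prod_G\Z_p\subset\Ainf(A')$. If $\Delta\colon\cO_C\to A'$ is the diagonal, then
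\[
f(b)=\rho\cdot\Delta(\sigma(b)).
\]
Indeed, $G$ fixes the $u_i$, so this holds in each factor. The map $\OB_{\dR}^+(A')\to\prod_G\OB_{\dR}^+(\cO_C)$ is injective, because it is so on $J$-adic graded rings.

Write $\sigma(x)=\sum_{m<e}\pi^my_m$ with $y_m\in D_0$. This shows that $\sigma(b)$ has entries in $\B_K(\cO_C)$, so $f(b)$ has entries in $\B_K(A')$. By Lemma~\ref{lem:digits}(2),
\[
x=\sum_{m<e}\pi^mx_m,\qquad x_m\in\OA_{\max}(\hR)[p^{-1}]\otimes V.
\]
By Lemma~\ref{lem:digits}(1), such expressions are unique, over $\hR$ and over $\cO_C$. Hence $x_m$ is fixed by $\cG_R$, and $\sigma(x_m)$ is the image of $y_m$. By \eqref{eq:frob}, $\varphi(x_m)$ is an element of $D_{\cris,R}(V)$ mapping to $\varphi(y_m)$.

As $x$ varies, the $y_m$ span $D_0$ over $L_0$, by Proposition~\ref{prop:dR}. Choose a basis among them. Its coordinate matrix is invertible over $\OB_{\cris}(\cO_C)$, and remains so after applying $\varphi$.
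\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $V|_{\cG_{\cO_L}}$ is crystalline. Then so is its dual. Let $I\subset R_0[p^{-1}]$ be the ideal of those $a$ for which $a\cdot\mathrm{id}_V$ lies in the image of
\[
D_{\cris,R}(V)\otimes_{R_0[p^{-1}]}D_{\cris,R}(V^\vee)\to\OB_{\cris}(\hR)\otimes\mathrm{End}(V).
\]
Apply Proposition~\ref{prop:cris} to $V$ and to $V^\vee$. In dual bases, arrange the resulting elements as the columns of a matrix $X$ and the rows of a matrix $Y$, respectively. By \eqref{eq:inv}, $YX$ has entries in $R_0[p^{-1}]$. Its determinant is nonzero, since it becomes a unit in $\OB_{\cris}(\cO_C)$. The identity
\[
X\,\mathrm{adj}(YX)\,Y=\det(YX)\cdot\mathrm{id}_V
\]
then shows that $I\ne0$.

By the Leibniz rule, $I$ is stable under the $\partial_i$. Suppose that $I$ lies in a maximal ideal of $R_0[p^{-1}]$. Then every element of $I$ has zero Taylor series at that point, in the \'etale coordinates $T_i$. As $R_0[p^{-1}]$ is a noetherian domain, this forces $I=0$, a contradiction.

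Hence $1\in I$. That is, $\mathrm{id}_V=\sum_lx_l\otimes y_l$ for finitely many $x_l\in D_{\cris,R}(V)$ and $y_l\in D_{\cris,R}(V^\vee)$. The $\OB_{\cris}(\hR)$-linear map $w\mapsto\sum_l\langle y_l,w\rangle\otimes x_l$ is a right inverse of $\alpha$. It is also a left inverse, since $\langle y_l,x\rangle\in R_0[p^{-1}]$ for $x\in D_{\cris,R}(V)$. So $V$ is crystalline.
\end{proof}

\begin{rem}
The last proof works equally with $\OB_{\dR}$ and $R[p^{-1}]$, using Proposition~\ref{prop:dR} after a Tate twist. It shows that $V$ is de Rham if and only if $V|_{\cG_{\cO_L}}$ is de Rham, as anticipated in \cite[Rem.~1.3]{Moo}.
\end{rem}

\end{document}
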